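\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\NEb}{\overline{NE}}

\title[Polyhedral cones and valuations at infinity]{Polyhedral cones of curves and Cox rings of surfaces given by valuations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo and Monserrat proved that the surface of a plane divisorial valuation has a regular cone of curves if and only if the valuation is non-positive at infinity. We show that non-positivity accounts for all smooth rational surfaces with a simplicial cone of curves. For any finite set of valuations at infinity, it is already forced by polyhedrality, unless one of them lies beyond a pencil. We determine, in every characteristic, the dual graphs for which this pencil exists generically. For the other graphs, a very general surface has a polyhedral cone only when the cone is regular, and we decide numerically whether its Cox ring is finitely generated.
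\end{abstract}

\maketitle

\section{Introduction}

This paper deals with surfaces $X$ obtained from the projective plane by blowing up finitely many proper or infinitely near points over a line $L$. We ask when the cone of curves of $X$ is polyhedral and when $X$ is a Mori dream space. The ground field $k$ is algebraically closed, of characteristic $p\geq 0$.

Our starting point is a theorem of Galindo and Monserrat \cite[Theorem 1]{GM}. Suppose that the points are the centers of one divisorial valuation $\nu$ with tangent line $L$. Then $NE(X)$ is regular if and only if $\nu$ is non-positive on $k[x,y]=\co(\gp^2\setminus L)$, if and only if a certain divisor $D_\nu$ satisfies $D_\nu^2\geq0$. The relation between the signs of $\nu$ and $D_\nu^2$ is also studied in \cite{FJ,J,Mo1,Xie}. The theorem was carried over to Hirzebruch surfaces in \cite{GMM1}, and sufficient conditions for polyhedrality with several valuations appear in \cite{GMM2}. Further polyhedral cones come from curves with one place at infinity \cite{CPR1,CPR2,Mo2,GMMP}.

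These results tell when a prescribed list of curves generates the cone. We look for converses in which no list is prescribed. Theorem \ref{regular}, which is elementary, says that every smooth rational surface with a simplicial cone is given by non-positive valuations. Theorem \ref{poly} treats polyhedral cones. On the way to a valuation with $D_\nu^2<0$ one always crosses a \emph{critical} valuation, whose divisor has square zero, and polyhedrality forces it to come from a pencil. The same theorem characterizes the valuations whose cone has one extremal ray more than a regular cone.

One must therefore decide when a valuation with $D_\nu^2=0$ comes from a pencil. This is the condition $\kappa(D_\nu)>0$, left unevaluated in \cite[Theorems 2 and 3]{GM}. Theorem \ref{class}, the main step of the paper, settles it for a very general valuation with any given dual graph. The pencil exists exactly when $D_\nu$ has genus $0$ if $p=0$, and genus at most $1$ if $p\geq5$. There is one more family for $p=3$, and there are infinitely many for $p=2$; we list them. The obstructions we use for $p>0$ are in the spirit of Totaro's \cite{To}, who found the first nef line bundles over finite fields that are not semiample.

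Theorem \ref{main} collects the consequences. Unless a critical valuation belongs to the list, one can replace ``regular'' by ``polyhedral'' in the theorem of Galindo and Monserrat, for any number of very general valuations, and finite generation of the Cox ring becomes a numerical condition. For $p=0$ that condition is the bigness of $-K_X$. This shows that the criterion in \cite[Theorem 3 and Corollary 4]{GM} fails in characteristic zero (Example \ref{ex1}). We do not give a complete criterion for polyhedrality when all critical valuations come from pencils; there we only have Theorems \ref{regular} and \ref{poly}(b).

Section \ref{s2} contains the results that hold for every position of the points. Section \ref{s3} is devoted to Theorem \ref{class}. Section \ref{s4} proves Theorem \ref{main} and ends with surfaces over $\mathbb{F}_p$, for every prime $p$, whose cone is regular and whose Cox ring is not finitely generated.

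\section{Regular and polyhedral cones of curves}\label{s2}

\subsection{Valuations at infinity}

A \emph{completion} is a smooth projective surface $X$ containing $U=\operatorname{Spec}k[x,y]$ as an open set. The components $E_0,\dots,E_m$ of the boundary $X\setminus U$ form a basis of $\operatorname{Pic}(X)$. Let $\nu_i$ be the order along $E_i$, and let $D_0,\dots,D_m$ be the dual basis, so that $D_i=\sum_j(D_i\cdot D_j)E_j$. If $C_f$ denotes the closure of the divisor on $U$ of a polynomial $f\ne0$, then
\begin{equation}\label{dual}
D_i\cdot C_f=-\nu_i(f),\qquad K_X\cdot D_i=\omega_i:=\nu_i(dx\wedge dy).
\end{equation}
The divisors $D_i$ pull back under blow-ups of boundary points. Thus $D_i^2$ depends only on $\nu=\nu_i$, and we also write $D_\nu$ or $D_{E_i}$. We call $\nu$ \emph{non-positive} if $\nu(f)\le0$ for every polynomial $f\neq0$.

A \emph{configuration} is a sequence of blow-ups $X=X_m\to\dots\to X_0=\gp^2$ with centers $q_j\in X_{j-1}\setminus U$. Here $E_0$ is the strict transform of $L$, and $E_j$, $E_j^*$ are the strict and total transforms of the divisor created at $q_j$. We call $q_j$ \emph{free} if it lies on only one boundary component, \emph{counting $E_0$}. We have $D_0^2=1$, $\omega_0=-3$ and
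\begin{equation}\label{rec}
D_j=\sum_{q_j\in E_i}D_i-E_j^*,\qquad \omega_j=1+\sum_{q_j\in E_i}\omega_i .
\end{equation}
The \emph{type} of the configuration records which components pass through each center. Configurations of a given type form an irreducible variety, and ``very general'' refers to it.

A configuration with $q_{j+1}\in E_j$ for all $j$ is a \emph{chain}. Chains correspond to divisorial valuations $\nu=\nu_m$ centered at points of $L$. Set $d_j=D_j\cdot D_0$. In the notation of \cite{GM}, $D_\nu^2=d_m^2-\bar\beta_{g+1}$.

\subsection{Cones and Cox ring}

A cone is \emph{polyhedral} if it is finitely generated, \emph{simplicial} if it is generated by a basis of $\operatorname{Pic}(X)_{\mathbb R}$, and \emph{regular} if it is generated by a basis of $\operatorname{Pic}(X)$. Let $Q(X)$ be the cone of classes with non-negative square and non-negative degree. By the Hodge index theorem it is self-dual, and two of its nonzero elements have positive product unless they are proportional and of square zero. An extremal ray of $\NEb(X)$ of negative square is spanned by an integral curve, and each integral curve of negative square spans such a ray \cite[II.4.12]{Ko}.

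The Cox ring of a smooth rational surface is finitely generated if and only if $\NEb(X)$ is rational polyhedral and every nef divisor is semiample \cite{HK,GM05}. This holds when $-K_X$ is big \cite{TVV}.

\subsection{The characterizations}

The first lemma is known \cite[Lemma A.3]{FJ}, \cite{J,GM}. We include a proof valid on any completion.

\begin{lem}\label{nef}
On a completion, $D_i^2\geq0$ if and only if $D_i$ is nef, if and only if $\nu_i$ is non-positive. In this case $D_i$ is effective.
\end{lem}

\begin{proof}
The last two conditions are equivalent by (\ref{dual}), and they imply the first. Suppose $D_i^2\ge0$ and write $D_i=P-M$, with $P,M$ effective and without common components. Then $E_i\not\subset M$, so $D_i\cdot M=0$ and $M^2=P\cdot M\geq0$. If $M\ne0$, the Hodge index theorem gives $D_i=-M$. Then $\nu_i\geq0$ on $k[x,y]$ by (\ref{dual}), which is impossible because $\nu_i$ has no center on $U$. So $D_i$ is effective and non-negative on its components, hence nef.
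\end{proof}

\begin{teo}\label{regular}
For a smooth projective rational surface $X$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ is a completion with $D_i^2\geq0$ for all $i$.
\item[(b)] $NE(X)$ is regular.
\item[(c)] $\NEb(X)$ is simplicial.
\item[(d)] $X$ is a completion whose boundary valuations are all non-positive.
\end{itemize}
\end{teo}

\begin{proof}
Lemma \ref{nef} shows that (a) and (d) are equivalent. They imply (b), since every curve satisfies $C\sim\sum(D_i\cdot C)E_i$, and (b) implies (c).

Assume (c), and let $\rho$ be the Picard number. Statement (a) is clear for $\gp^2$ and $\mathbb F_n$, so let $\rho\geq3$. There is a birational morphism $X\to\mathbb F_n$ with $n\geq1$. Suppose the induced ruling has $r\geq1$ reducible fibers. Their components and the negative section are $\rho-1+r$ curves of negative square. Hence $r=1$ and these curves generate the cone. Their complement is that of a fiber and the negative section in $\mathbb F_n$, an affine plane. The dual basis is nef, which gives (a).
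\end{proof}

From now on $X$ is given by a configuration. A component $E_c$ is \emph{critical} if $D_c^2=0$ and some free center $q_j$ lies on $E_c$.

\begin{lem}\label{crit}
One has $D_l^2<0$ if and only if $q_l$ is equal or infinitely near to a free center on a critical component. If $D_l^2=0$, then $q_l$ is free.
\end{lem}

\begin{proof}
If $q_l$ is such a point over $E_c$, then (\ref{rec}) gives $D_l=nD_c-\sum_{h>c}r_hE_h^*$ with $r_h\geq0$ and $r_l=1$. So $D_l^2<0$.

Now let $q_j$ be a center such that $D_i^2\geq0$ for all $E_i$ through it. If $q_j\in E_a\cap E_b$, then $D_j^2=(D_a+D_b)^2-1\geq1$, because $D_a,D_b$ are nef and not proportional. If $q_j$ is free on $E_a$, then $D_j^2=D_a^2-1$. Thus the first negative square along a chain occurs at a free center on a critical component, and both assertions follow.
\end{proof}

When $D_\nu^2=0$, the \emph{genus} of $\nu$ is $g=1+\frac12K_X\cdot D_\nu$. We say that such a $\nu$ is a \emph{pencil valuation} if $\nu(f)=0$ for some nonconstant polynomial $f$. The first assertion below is essentially \cite[Theorem 2]{GM}.

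\begin{lem}\label{pencil}
Let $D_\nu^2=0$. Then $\nu$ is a pencil valuation if and only if $\kappa(D_\nu)>0$, if and only if $D_\nu$ is semiample. Moreover $g\geq0$, with equality if and only if $\nu$ vanishes on a coordinate of $k[x,y]$. If $p>0$ and $g=1$, then $\nu$ is a pencil valuation.
\end{lem}

\begin{proof}
Work on the chain of $\nu$, where all $D_l$ are nef by Lemma \ref{crit}, and set $D=D_m$. The support of $D$ consists of all boundary components but $E_m$. So a nonconstant section $f$ of a multiple of $D$ has $\nu(f)=0$. Conversely, if $\nu(f)=0$, then $C_f\sim\sum(C_f\cdot E_l)D_l$ is orthogonal to $D$. Hence $C_f\sim nD$, and $f$ defines a morphism $X\to\gp^1$ with polar divisor $nD$.

If this $f$ is a coordinate, the generic fiber is $\gp^1$ and $K_X\cdot nD=-2$, so $g=0$. If $g\leq0$, Riemann--Roch gives such an $f$ with $n=1$. The curves $C_{f-\alpha}$ meet the boundary once, so they are integral. Then $g=0$, they are smooth, and $f$ makes $U$ an $\mathbb A^1$-bundle over $\mathbb A^1$. Thus $f$ is a coordinate.

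Finally let $p>0$ and $g=1$, and suppose $h^0(nD)=1$ for all $n\geq0$. Then $h^1(nD)=0$ by Riemann--Roch. The sheaf $\co_D(D)$ is trivial on the tree of rational curves $D_{\rm red}$, so $\co_D(nD)$ is trivial for some power $n$ of $p$. This gives $h^0(nD)\geq2$, a contradiction.
\end{proof}

Part (a) of the next theorem uses a nef class of square zero to detect non-polyhedrality, as in \cite{Ni,CLTU}. Part (b) follows the dual cone method of \cite{GM,GMM1}.

\begin{teo}\label{poly}
Let $X$ be given by a configuration.
\begin{itemize}
\item[(a)] If $\NEb(X)$ is polyhedral, then every critical component defines a pencil valuation.
\item[(b)] Suppose that the configuration is a chain with $q_2\in E_0$ and $D_m^2<0$, and let $E_c$ be its critical component. Then $\NEb(X)$ has exactly $m+2$ extremal rays if and only if there is an irreducible polynomial $f$ with $\nu_c(f)=0$ and
\[
D_j^2+2d_j\,\nu_j(f)/\deg f\geq0\qquad(c<j\leq m).
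\]
In this case $NE(X)$ is generated by $E_0,\dots,E_m$ and $C_f$.
\end{itemize}
\end{teo}

\begin{proof}
(a) Let $q_j$ be free on a critical component $E_c$. The class $(1-\varepsilon)D_c+\varepsilon D_j=D_c-\varepsilon E_j^*$ has negative square for $\varepsilon>0$, while $D_c$ is nef. Since there are finitely many extremal rays, one of them has a generator $\zeta$ with $D_c\cdot\zeta=0$ and $D_j\cdot\zeta<0$. As $D_j\cdot D_c=0$, the class $\zeta$ is not proportional to $D_c$, so $\zeta^2<0$. The ray is therefore spanned by an integral curve, which is not in the boundary because $D_j\cdot\zeta<0$. It is a curve $C_f$ with $\nu_c(f)=0$.

(b) The $m+1$ boundary curves have negative square. If there is just one more ray, it is spanned by the curve found in (a). So fix an irreducible $f$ with $\nu_c(f)=0$, and let $S$ be the cone generated by $C_f$ and the boundary curves. We must decide when $\NEb(X)=S$; the cone then has $m+2$ rays, because $D_m$ is not nef.

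This equality is equivalent to $S^\vee\subset Q(X)$. Indeed, nef classes lie in $Q(X)$. Conversely, the inclusion gives $S^\vee\subset Q(X)\subset S$ by duality, and every integral curve other than the generators lies in $S^\vee$.

The images on $X_c$ of $C_f$ and of $D_j$, $j\geq c$, are equivalent to multiples of $D_c$. Hence $\nu_l(f)<0\le\nu_j(f)$ and $D_l\cdot D_j=-d_j\nu_l(f)/\deg f$ for $l<c\leq j$. The cone $S^\vee$ is generated by the $D_i$ with $\nu_i(f)\leq0$ and by the classes $N_{lj}=\nu_j(f)D_l-\nu_l(f)D_j$ with $l<c$ and $\nu_j(f)>0$. All have positive degree, and
\[
N_{lj}^2=\nu_j(f)^2D_l^2+\nu_l(f)^2\bigl(D_j^2+2d_j\nu_j(f)/\deg f\bigr).
\]
Since $D_l^2\geq0$ for $l\leq c$, $D_1^2=0$ and $c>1$, all the generators lie in $Q(X)$ exactly when the stated inequalities hold.
\end{proof}

\section{Classification of very general pencil valuations}\label{s3}

\subsection{Characteristic zero}

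\begin{lem}\label{residue}
Let $p=0$. Consider a chain with $\omega_m\geq0$, and let $j$ be the first index with $\omega_j\geq0$. Then $q_j$ is free. Once $q_1,\dots,q_{j-1}$ are fixed, $D_m$ can be semiample for at most one position of $q_j$. In particular it is not semiample for a very general chain of this type.
\end{lem}

\begin{proof}
By (\ref{rec}), $q_j$ is free on $G=E_{j-1}$ and $\omega_{j-1}=-1$. On $X_{j-1}$, a component with $\omega=-1$ comes either from a free point on a component with $\omega=-2$, or from the intersection of two components with $\omega=-1$. By induction the second case never occurs. So the residue of $dx\wedge dy$ along $G$ has a single, double pole. It equals $dT$ for a coordinate $T$ on the affine line of free points of $G$.

If $D_m$ is semiample, a general member of a multiple gives a curve $C_f$ meeting the boundary of $X_{j-1}$ only at $q_j$. Suppose that $C_f$ and $C_{f'}$ do so at free points $q\neq q'$ of $G$. Taking powers, assume that both are equivalent to $nD_{j-1}$. Then $f'/f$ has divisor $C_{f'}-C_f$. The form $(f'/f)\,dx\wedge dy$ has poles on $C_f$ and on the boundary, and these two divisors meet only at $q$. Its residue at $q$ vanishes by the global residue theorem \cite[Section 5.1]{GH} and the Lefschetz principle. But this residue is a nonzero multiple of
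\[
\operatorname{Res}_q\Bigl(\frac{T-T(q')}{T-T(q)}\Bigr)^ndT=n\bigl(T(q)-T(q')\bigr)\neq0.
\]
For the last assertion, the semiample locus is a countable union of constructible sets, and we have shown that none is dense.
\end{proof}

\subsection{Reduced coordinates and pairs}

Let $D_\nu^2=0$ and let $q$ be a free center of $\nu$, lying on a component $G$. By Lemma \ref{crit}, $N=D_G^2$ is positive. Take formal coordinates $(s,w)$ at $q$ with $G=\{s=0\}$, and set $z=s^{-N}w$.

If all later centers are free, then, for suitable $w$, the valuation $\nu$ is monomial with $\nu(s)=1$ and $\nu(z)=0$. Otherwise, the first run of non-free centers after $q$ ends by creating a divisor $G'$. For suitable $w$, its valuation is monomial with coprime values $n\geq2$ at $s$ and $M\geq1$ at $w$. The next center $q'\in G'$ exists and is free, by Lemma \ref{crit}. Put $\gamma=nN-M$. Then $D_{G'}^2=n^2N-nM=n\gamma$, so $0<\gamma<nN$.

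Repeating this at $q'$, we obtain the \emph{pairs} $(n_1,\gamma_1),(n_2,\gamma_2),\dots$ of $\nu$ after $q$. They determine the type from $q$ on. If $(n,\gamma)=(2,1)$, then $D_{G'}^2=2$ and suitable coordinates at $q'$ are given by
\begin{equation}\label{tower}
s'=1/z,\qquad z'=z^2+\alpha z+\beta/s\qquad(\alpha\in k,\ \beta\in k^*).
\end{equation}
Here $\beta$ gives the position of $q'$, and $\alpha$ that of the next center if it is free.

Coordinates $x,y$ of $U$ are \emph{reduced} for $\nu$ if $\nu(x)=-ae$ and $\nu(y)=-be$, with $e\geq1$ and coprime $2\leq a<b$. Let $G$ be the toric divisor on which $x,y$ have poles of orders $a,b$. Since $D_G^2=ab\neq0$, the center of $\nu$ is a closed point $q$ of the open orbit of $G$. We scale $x$ so that $y^a/x^b=1$ at $q$.

\begin{lem}\label{reduced}
If $D_\nu^2=0$ and $g>0$, reduced coordinates exist. For any reduced coordinates, the point $q$ is a free center of the chain of $\nu$.
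\end{lem}

\begin{proof}
Choose coordinates minimizing $-\nu(x)-\nu(y)$. Both values are negative by Lemma \ref{pencil}. Define $e$, coprime $a\le b$, and $q$ as above. Then $\nu(y^a-x^b)>-abe$, so minimality excludes $a=1$.

Suppose that the rational map from the toric completion to the original plane is undefined at $q$. Then the place at infinity of a general line passes through $q$. So the degrees of $x,y$ in the original coordinates have ratio $a:b$. This contradicts the theorem of Jung and van der Kulk \cite{vdK}, by which one degree divides the other. Hence $\co_q$ dominates $\co_{q_1}$, and it is an iterated quadratic transform of it along $\nu$ \cite[Theorem 3]{Ab}.
\end{proof}

We call a valuation with $D_\nu^2=0$ \emph{small} if one of the following holds, the last two for some reduced coordinates:
\begin{itemize}
\item[(i)] $g=0$.
\item[(ii)] $p>0$ and $g=1$.
\item[(iii)] $p=3$, $(a,b)=(2,5)$, and there are no pairs after $q$.
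\item[(iv)] $p=2$, $1/a+1/b>1/2$, and every pair after $q$ is $(2,1)$.
\end{itemize}

\begin{lem}\label{small}
Every small valuation is a pencil valuation.
\end{lem}

\begin{proof}
Lemma \ref{pencil} covers (i) and (ii). In the other cases $p(N-a-b)<N$, where $N=ab$. Give $x,y$ degrees $a,b$. Set $O=k[[s,w]]$, let $B$ be the ring of elements of $O[1/s]$ with $\nu\geq0$, and let $V$ be the span of $s^{-1},\dots,s^{-(N-a-b)}$. We can choose the suitable coordinate $w$ so that $z\in y^a-x^b+s^{1-N}O$.

We have $s^{1-N}w=sz\in B$. Moreover, each $d>N-a-b$ is the degree of a monomial in $x,y$, and that monomial is $s^{-d}$ times a unit of $O$. Hence every element of $s^{1-N}O$ is congruent modulo $V+B$ to a polynomial of degree less than $N$. This applies to $v^p$ for $v\in V$. Consequently, if $u$ is congruent to a polynomial of degree $d\geq N$, then $u^p$ is congruent to one of degree $pd$.

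Now $z$ is congruent to a polynomial of degree $N$. Apply (\ref{tower}) once for each pair. We obtain $\varphi$ with $\nu(\varphi)=0$, congruent to a polynomial of degree at least $N$. The powers $\varphi^{p^l}\in B$ then give polynomials of increasing degrees in $V+B$. Since $\dim V<\infty$, a nontrivial linear combination of them lies in $B$.
\end{proof}

\subsection{Degenerations}

Keep the notation $q,G,N,s,w,z$ for an arbitrary free center. Let $R$ be a $k$-domain and $\Lambda_R=R[[s,w]][1/s]$; the choice of $w$ may depend on $R$. A monic $\varphi\in R((s))[z]$ of degree $e$ is \emph{distinguished} if $s^{Ne}\varphi\in w^e+sR[[s]][w]$.

Let $t$ be an indeterminate. By Weierstrass division, $\Lambda_{R[t]}/(\varphi-t)$ is free of rank $e$ over $R[t]((s))$. We call $h\in\Lambda_R$ \emph{$\varphi$-bounded} if its characteristic polynomial $\chi_h$ on this module has coefficients in $R[t][[s]]$. Equivalently, $h$ has no pole on any geometric branch of $\varphi=t$. Bounded elements form a ring. Boundedness is preserved by specializing $R$ and, when possible, by dividing by a nonzero element of $R$.

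Suppose that $\varphi$ defines a \emph{curvette} of $\nu$, that is, a branch transversal to the last divisor $E_m$ at a free point. Over $q$, the divisor of $\varphi$ is this branch minus $D_\nu$. Indeed, both have coefficient $-Ne$ along $G$ and degree zero on the exceptional curves. So $\varphi$ restricts to a coordinate on $E_m$, and $\varphi=t$ is a generic curvette. Thus $h$ is $\varphi$-bounded if and only if $\nu(h)\geq0$, and then
\begin{equation}\label{power}
\chi_h(T)\equiv(T-\rho(t))^e\pmod s,\qquad\text{where }h|_{E_m}=\rho(\varphi).
\end{equation}

A \emph{degeneration} is a distinguished $\varphi$ over $k[\lambda]$ which defines a curvette of a valuation $\nu_\lambda$ with $D_{\nu_\lambda}^2=0$ and centers rational over $k(\lambda)$. If $\nu_\lambda$ is a pencil valuation, there is a $\varphi$-bounded $h\in k[\lambda][x,y]$ which is nonconstant modulo $\lambda$. To get it, take a nonzero bounded polynomial over $k(\lambda)$ without constant term, and make its coefficients coprime elements of $k[\lambda]$.

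A type is a \emph{pencil type} if all its valuations, over all algebraically closed extensions of $k$, are pencil valuations. For any other type with $D_\nu^2=0$, semicontinuity of $h^0(nD_\nu)$ shows that a very general member is not a pencil valuation.

\begin{lem}\label{trunc}
In a pencil type, replace the centers after a free center $q$ by $N-1$ free ones. The result is again a pencil type.
\end{lem}

\begin{proof}
A valuation of the new type has a curvette $z=0$, for some $w$. Extend its centers up to $q$ to a valuation of the old type, with a distinguished curvette $\varphi(z)$. The automorphism $w\mapsto w/\lambda$ preserves types. So $\lambda^e\varphi(z/\lambda)$ is a degeneration of pencil type. Setting $\lambda=0$ gives a nonconstant polynomial which is $z^e$-bounded, hence $z$-bounded.
\end{proof}

For the rest of this section, let $p>0$ and let $q$ be the point given by reduced coordinates, so $N=ab$. Let $f\in A=k[x,y]$ have leading form $y^a-x^b$ for the weights $a,b$. We may take $z=f$. Write $\Lambda^+\subset\Lambda=\Lambda_k$ for the ring of $f$-bounded elements, and put
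\[
H=\Lambda/(A+\Lambda^+).
\]
This is a $k[t]$-module, with $t$ acting as $f$, and the $p$-th power induces $F\colon H\to H$. Let $I$ be the set of $u=(i,j)\in\mathbb Z_{>0}^2$ with $\delta_u:=N-ai-bj>0$. The numbers $\delta_u$ are the gaps of the semigroup $\langle a,b\rangle$. Let $\psi_u=(x^{-i}y^{-j}f)_+$, where $(\ )_+$ keeps the terms with non-negative exponent of $y$.

The matrix in the next lemma is the Hasse--Witt matrix of the curves $f=t$. Its generic invertibility is well known; compare \cite{AS}.

\begin{lem}\label{HW}
One has $A\cap\Lambda^+=k[f]$, and the classes $\xi_u$ of the $\psi_u$ form a basis of $H$. Moreover $F\xi_u=\sum_v\Phi_{vu}(t)\xi_v$, where $\Phi_{vu}$ is the coefficient of $(x,y)^{pu-v}$ in $(f-t)^{p-1}$. For general $f$:
\begin{itemize}
\item[(a)] $\det\Phi\neq0$, so $F$ is injective.
\item[(b)] If $(a,b)\neq(2,3)$ and $1/a+1/b+1/p<1$, then $\Phi$ has two nonzero entries of different degrees.
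\end{itemize}
\end{lem}

\begin{proof}
The $k[f]$-module $\Lambda/\Lambda^+$ has basis $s^{-d}$, $d\geq1$, and $A$ has basis $x^iy^j$, $j<a$. Each of these monomials, and each $\psi_u$, is a unit of $k[[s,w]]$ times some $s^{-d}$, and every $d\geq0$ occurs once. This proves the first sentence.

For $\mu\in k[t][x^{\pm1},y^{\pm1}]$, let $\partial\mu\in H$ be the class of $((f-t)\mu)_+$ evaluated at $t=f$. A monomial in $x,y$ is killed by $\partial$ if one of its exponents is non-negative or its degree is at most $-N$. The remaining monomials give the $\xi_u$. The formula for $\Phi$ now follows from $F\partial\mu=\partial((f-t)^{p-1}\mu^p)$.

By rescaling $x,y$, we may treat all coefficients $c_u$ of $f$ as independent. A contribution to the monomial $\prod_{u\in I}c_u^{p-1}$ of $\det\Phi$ writes each $pu$ as a sum of $p$ points of $I$, each point being used $p$ times in all. Strict convexity of the squared norm forces every such sum to be trivial. So this monomial has coefficient $1$, proving (a).

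Let $\Delta$ be the Newton triangle of $f$. Every lattice point of $r\Delta$ is a sum of $r$ lattice points of $\Delta$, and the multinomial coefficients involved are nonzero. Hence $\deg\Phi_{uu}=\lfloor(p-1)\delta_u/N\rfloor$. Some gap equals $1$, giving degree $\lfloor(p-1)/N\rfloor$. Now take $u=(1,1)$. If $p\geq5$, then $\Phi_{uu}$ has larger degree, because $\delta_u\geq3$ and $\delta_u/N\geq3/10$. If $p\leq3$, it suffices to find $v\in I$ with $\deg\Phi_{vu}=1$. For $p=3$ take $v=(1,2)$ if $a\geq3$, and $v=(3,1)$ if $a=2$. For $p=2$ take $v=(2,2)$.
\end{proof}

\begin{lem}\label{relation}
Let $\varphi$ be a degeneration at $q$, with $z\equiv f\pmod\lambda$ and
\[
\varphi\equiv\Pi(f)+\lambda\eta\pmod{\lambda^2},\qquad\Pi\in k[t],\ \eta\in\Lambda.
\]
If $\nu_\lambda$ is a pencil valuation, there are $S_i\in k[t]$, with derivatives not all zero, such that
\begin{equation}\label{rel}
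\sum_iF^i\bigl(S_i'(\Pi)\,\eta\bigr)=0\quad\text{in }H.
\end{equation}
\end{lem}

\begin{proof}
Put $\phi=\Pi(f)$. If $u$ is $\varphi$-bounded, its reduction $u_0$ modulo $\lambda$ is $\phi$-bounded, so $u_0\in\Lambda^+$. If also $u_0\in A$, we claim that $u_0\in k[\phi]$. Indeed, $u_0=S(f)$ by Lemma \ref{HW}. The function $\rho$ in (\ref{power}) is integral over $k[\lambda,t]$, hence a polynomial. Setting $\lambda=0$ in (\ref{power}) gives $S(f)=\rho(0,\phi)$.

Take a bounded $h\in A[\lambda]$ with nonconstant reduction; this reduction is $R_0(\phi)$. Consider any $R=\sum_j\lambda^jR_j(t)$ with this first term. Write each nonconstant $R_j$ as $T_j^{\,p^{i_j}}$ with $T_j'\neq0$, and let $n=\min(j+p^{i_j})\leq p^{i_0}$. Then
\[
R(\varphi)-R(\phi)\equiv\lambda^n\sum_{j+p^{i_j}=n}\bigl(T_j'(\phi)\eta\bigr)^{p^{i_j}}\pmod{\lambda^{n+1}},
\]
and the exponents $i_j$ in this sum are distinct.

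Suppose that $h=R(\phi)+\lambda^ru$ with $u\in A[\lambda]$, as holds for $R=R_0$ and $r=1$. The element
\[
h-R(\varphi)=\lambda^ru-\bigl(R(\varphi)-R(\phi)\bigr)
\]
is bounded. If $n\leq r$, dividing by $\lambda^n$ and reducing gives (\ref{rel}). If $n>r$, dividing by $\lambda^r$ and using the claim gives $u_0=R_r(\phi)$ for some $R_r$. We then add $\lambda^rR_r$ to $R$ and increase $r$. Since $n\leq p^{i_0}$ throughout, the first case eventually occurs.
\end{proof}

\subsection{The classification}

\begin{teo}\label{class}
Let $k$ be uncountable, of any characteristic, and let $\nu$ be a very general valuation of a type with $D_\nu^2=0$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\nu$ is not small.
\item[(b)] $\kappa(D_\nu)=0$.
\item[(c)] $\nu(f)<0$ for all $f\in k[x,y]\setminus k$.
\end{itemize}
\end{teo}

\begin{proof}
By Lemmas \ref{pencil} and \ref{small}, it remains to show that (a) implies (b). For $p=0$ this is Lemma \ref{residue}. Let $p>0$, and suppose that a pencil type contains a valuation which is not small. Choose reduced coordinates for it and a general $f$ as in Lemma \ref{HW}. Since $F$ is injective, the first nonzero term of a relation (\ref{rel}) gives
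\begin{equation}\label{first}
Q(\Pi)\,\Phi^{-1}\eta\in k[t^p]^I\qquad\text{for some }0\neq Q\in k[t],
\end{equation}
where $\eta$ is written in the basis $\xi_u$. We distinguish two cases.

\emph{First suppose that there are no pairs after $q$, or that $p=2$ and $1/a+1/b<1/2$.} Then Lemma \ref{HW}(b) applies; note that $(a,b)=(2,3)$ with no pairs has genus $1$. By Lemma \ref{trunc}, $\varphi=f+\lambda\sum\eta_u\psi_u$ is a degeneration of pencil type for every $\eta\in k^I$. Here $\Pi=t$. Differentiating (\ref{first}) gives $\Phi'\Phi^{-1}\eta=(Q'/Q)\eta$. So every constant vector is an eigenvector of $\Phi'\Phi^{-1}$, and this matrix is scalar. Then quotients of nonzero entries of $\Phi$ have zero derivative, and their degrees are congruent modulo $p$. These degrees are less than $p$, contradicting Lemma \ref{HW}(b).

\emph{In the remaining case there are pairs after $q$.} If $p$ is odd, put $r=1$. If $p=2$, let $r$ be the first index with $(n_r,\gamma_r)\neq(2,1)$. Write $(n,\gamma)=(n_r,\gamma_r)$. By Lemma \ref{trunc} we may assume that this is the last pair. For general $\alpha,\epsilon_0,\epsilon_1\in k$, set
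\[
\phi_0=\lambda\epsilon_0s^{-1},\quad z=\phi_1=f+\lambda\epsilon_1s^{-1},\quad
\phi_{i+1}=\phi_i^2+\alpha\phi_i+\phi_{i-1}\quad(1\le i<r).
\]
Take a general monic $P\in k[t]$ of degree $n$, and define
\[
\varphi=\begin{cases}P(\phi_r)+\phi_{r-1}&\text{if }\gamma=1,\\
P(\phi_r)+\phi_r\phi_{r-1}+\lambda^2\phi_{r-1}^\gamma&\text{if }\gamma\geq2.\end{cases}
\]
This is distinguished of degree $e=2^{r-1}n$, since $\gamma<nN$ for $r=1$ and $\gamma<2n$ for $r>1$. By (\ref{tower}), $1/\phi_{r-1}$ and $\phi_r$ play the roles of $s$ and $z$ after $r-1$ pairs $(2,1)$. There the Newton polygon of $\varphi$ is the edge joining $\phi_r^n$ and $\phi_{r-1}^\gamma$. So $\varphi$ has a branch with the prescribed pairs. This branch meets $G$ with multiplicity $e$, hence it is the whole germ. Thus $\varphi$ is a degeneration of our pencil type.

Modulo $\lambda^2$ we have $\phi_i\equiv A_i(f)+\lambda\epsilon_is^{-1}$, where $A_0=0$, $\deg A_r=2^{r-1}$ and $A_r'\in k^*$. The pair $(\epsilon_{r-1},\epsilon_r)$ is general, because $\epsilon_{i+1}=\alpha\epsilon_i+\epsilon_{i-1}$. Let $\xi$ be the class of $s^{-1}$, a nonzero constant vector. Lemma \ref{relation} applies with $\eta=(\epsilon_rW+\epsilon_{r-1})Z\xi$, where
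\[
(\Pi,W,Z)=\begin{cases}\bigl(P(A_r)+A_{r-1},\ P'(A_r),\ 1\bigr)&\text{if }\gamma=1,\\
\bigl(P(A_r)+A_rA_{r-1},\ (P'(A_r)+A_{r-1})/A_r,\ A_r\bigr)&\text{if }\gamma\geq2.\end{cases}
\]
As $P$ is general, $\Pi'\neq0$. The rational function $W$ has degree less than $e=\deg\Pi$, and $W'\neq0$ unless $p=2$ and $\gamma=1$.

In that exceptional situation $n\geq3$, so $W=W_1^2$ with $W_1'\neq0$. Also $1/a+1/b>1/2$, so $\Phi$ is constant and $\xi=F\xi_1$ for a constant vector $\xi_1$. Derivatives are squares in characteristic $2$. We can therefore cancel one $F$ in (\ref{rel}), and obtain (\ref{first}) with $W,\xi,\epsilon_i$ replaced by $W_1,\xi_1,\sqrt{\epsilon_i}$.

In all cases we may now assume $W'\neq0$. Let $\theta$ be a nonzero entry of $Z\Phi^{-1}\xi$. By (\ref{first}), for general $c\in k$ there is $Q\neq0$ such that $Q(\Pi)(W+c)\theta$ is a $p$-th power. Take $c=-W(\tau)$ with $\tau\in k$ general. The fiber of $\Pi$ through $\tau$ consists of $e$ distinct points, which avoid the poles of $W$ and the zeros and poles of $\theta$. The polynomial $Q(\Pi)$ has the same order at all of them. But $W+c$ has a simple zero at $\tau$ and does not vanish at some other point of the fiber. The orders of the product at these two points differ by one, a contradiction.
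\end{proof}

\section{Cone of curves and Cox ring of very general surfaces}\label{s4}

\begin{teo}\label{main}
Let $k$ be uncountable and let $X$ be given by a very general configuration of some type. Assume that no critical component is small. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $D_i^2\geq0$ for all $i$.
\item[(b)] $NE(X)$ is regular.
\item[(c)] $\NEb(X)$ is polyhedral.
\item[(d)] Every $\nu_i$ is non-positive.
\end{itemize}
If $p=0$, the Cox ring of $X$ is finitely generated if and only if $\omega_i<0$ for all $i$, if and only if $-K_X$ is big. If $p>0$, it is finitely generated if and only if \textup{(a)} holds and $\nu_i$ is small whenever $D_i^2=0$.
\end{teo}

\begin{proof}
Conditions (a) and (d) are equivalent by Lemma \ref{nef}, and they imply (b) and (c) by Theorem \ref{regular}. If (a) fails, there is a critical component by Lemma \ref{crit}. Its chain is very general, so it does not define a pencil valuation, by Theorem \ref{class}. Then (c) fails by Theorem \ref{poly}.

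If the Cox ring is finitely generated, then (c) holds, so all $D_i$ are nef and hence semiample. Lemma \ref{residue} gives $\omega_i<0$ when $p=0$, and Theorem \ref{class} gives the stated condition when $p>0$.

Conversely, if all $\omega_i$ are negative, then $-K_X=-\sum\omega_iE_i$ exceeds a positive multiple of $D_0$. It is therefore big, and bigness implies finite generation.

Finally let $p>0$ and assume the stated condition. The $D_i$ generate the nef cone, and those of square zero are semiample by Lemma \ref{small}. If $D_i^2>0$, then $D_i$ is positive on every curve $C_f\sim\sum(C_f\cdot E_l)D_l$. The curves orthogonal to $D_i$ thus form a forest of smooth rational curves, on which $\co_X(D_i)$ is trivial. By Keel's theorem \cite[Theorem 0.2]{Ke}, a nef and big divisor on a surface in characteristic $p$ is semiample if its restriction to the reduced union of these curves is.
\end{proof}

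\begin{rem}
The hypothesis holds for all surfaces satisfying (a), since they have no critical component. For $p=0$ it also holds whenever no $\nu_i$ is positive on a coordinate, by Lemma \ref{pencil}. For $p\geq5$ it says that $\omega_c>0$ for each critical component $E_c$.
\end{rem}

\begin{exa}\label{ex1}
Let $p=0$. Take a chain of twelve points, the first four on $L$ and the others free. By (\ref{rec}), $D_i^2=i^2-i$ for $1\le i\leq4$, while $D_i^2=16-i$ and $\omega_i=i-12$ for $i\geq4$. So $NE(X)$ is regular and $D_i^2>0$ for all $i\geq2$. By Lemma \ref{residue}, the nef divisor $D_{12}$ is not semiample, except for at most one position of $q_{12}$. Hence the Cox ring is not finitely generated, contrary to \cite[Theorem 3 and Corollary 4]{GM}. Over $\mathbb C$, this is the phenomenon behind Mondal's non-algebraic contractions \cite{Mo3}.
\end{exa}

\begin{exa}
Let $p$ be any prime and $k=\overline{\mathbb F}_p$. Set
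\[
b=p^2-1,\qquad a=1+p^2+\dots+p^{2b},\qquad i=p,\qquad j=(a-1)/b.
\]
Then $a,b$ are coprime, $p\nmid N=ab$, and $p$ divides $\ell=ai+bj$. The order of $a$ and $b$ plays no role in what follows. Put $f=y^a-x^b$ and $u=(i,j)$, so that $\psi_u=x^{-i}y^{a-j}$. Let $\nu$ be the monomial valuation at $q$ with $\nu(s)=1$ and $\nu(f+\psi_u)=0$. It is defined over $\mathbb F_p$, and $D_\nu^2=0$.

Suppose that $\nu$ is a pencil valuation. By the weighted torus action, so is the valuation of the degeneration $f+\lambda\psi_u$. Lemma \ref{relation} then gives a nontrivial linear relation among the classes $F^r(t^{n-1}\xi_u)$ with $p\nmid n$.

The module $H$ is graded by $\deg t=N$ and $\deg\xi_v=\delta_v$, and these classes have pairwise distinct degrees $p^r(nN-\ell)$. By the formula for $\Phi$, the class $F^r\xi_u$ is a nonzero multiple of $\xi_v$, with $v=(p^ri\bmod b,\ p^rj\bmod a)$, provided that all these points lie in $I$. This means that the fractional parts of $p^ri/b$ and $p^rj/a$ always have sum less than $1$. That is the case here. In base $p$ both fractions have digits $0$ and $1$. The ones of $i/b$ occupy the odd places, and those of $j/a$ the even places not divisible by $2b+2$. So the relation is impossible.

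Thus the surface of $\nu$ has a regular cone of curves, and its Cox ring is not finitely generated. By Theorem \ref{poly}, blowing up any free point of its last divisor makes the cone non-polyhedral.
\end{exa}

\end{document}
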